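\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}
\newtheorem{qn}[thm]{Question}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\zero}{\hat{0}}
\newcommand{\one}{\hat{1}}
\DeclareMathOperator{\Ind}{Ind}

\title[Ternary labelings and poset topology]{Ternary labelings and lattices whose intervals are homotopy spheres or balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We label the cover relations of a finite lattice by sets, subject to local conditions. If the labels form no induced cycle of length divisible by three, then every open interval is nonevasive or homotopy equivalent to a sphere. The $SB$-labelings of Hersh and M\'esz\'aros are the case of singletons, and the restriction on cycles is best possible. We also give a parity condition on the M\"obius function that is necessary and sufficient for all minors of a lattice to be homotopy spheres or balls. Examples include the semidistributive lattices and the dominance orders of finite and affine type $A$.
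\end{abstract}

\maketitle

\section{Introduction}

Bj\"orner and Greene asked for a common explanation of the many posets whose M\"obius function takes only the values $0,\pm1$ (see \cite[Question 1.1]{HM}). We study the topological form of their question.

\begin{qn}
Which conditions on a finite lattice force every open interval to be homotopy equivalent to a sphere or a ball? Can such a condition be read off from the cover relations, or from the M\"obius function?
\end{qn}

Hersh and M\'esz\'aros \cite[Theorem 3.7]{HM} gave one answer. In a lattice with an $SB$-labeling, the interval $(u,v)$ is a homotopy $(d-2)$-sphere if $v$ is the join of the $d$ atoms of $[u,v]$, and is contractible otherwise. Further $SB$-labelings appear in \cite{Muhle,Lacina}. McConville \cite{Mc} extended the theorem to the crosscut-simplicial lattices, in which no atom of an interval lies below the join of the others. These include the meet-semidistributive lattices. He also obtained spheres and balls for the join-semidistributive and the congruence-normal lattices. The dominance order on partitions has no $SB$-labeling in general \cite[Example 5.8]{HM}. It has been treated by other methods, as have the lattices of unions of intervals \cite{Greene,BW}; see also \cite{Kahn,Linusson}.

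In this paper the label of a cover relation is a set, so that the atoms of an interval may depend on one another. A bipartite graph records how the labels of the atoms overlap. Theorem~\ref{main} shows that if this graph has no induced cycle of length divisible by three, then the interval is a homotopy sphere or is nonevasive, a property stronger than being collapsible. It also says which case occurs and gives the dimension of the sphere. The hypothesis holds for all of the families named above, and by Theorem~\ref{optimal} no further graph can be allowed. The theorem also applies to the dominant weights of $\widehat{\mathfrak{sl}}_n$, with one type of exception. In addition, set labels give an exact converse to the theorem of Hersh and M\'esz\'aros. We show that the relaxation of $SB$-labelings proposed in \cite{Mc} does not give one, which settles a question left open there.

We then dispense with labelings. All of the families above keep their topology when one passes to a minor, that is, to intervals and to lattices generated by sets of atoms. Theorem~\ref{parity} determines the largest class of lattices for which this is so. It is defined by one condition: in an atomic minor with $\mu(\zero,\one)$ even, some atom $a$ has $\mu(a,\one)$ even. One would like to replace this by the condition that all minors have $|\mu|\le1$, but we show that the resulting statement is false. We do not classify the minimal lattices that violate the parity condition. Nor do we reach lattices, such as the face lattice of a hexagon, whose intervals are spheres but whose minors are not.

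Cycles of length divisible by three enter through a conjecture of Kalai and Meshulam on the independence complexes of graphs without such induced cycles. Its numerical form was proved by Chudnovsky, Scott, Seymour and Spirkl \cite{CSSS}, its homological form by Zhang and Wu \cite{ZW}, and its homotopical form by Kim \cite{Kim1}. We work with the spherical complexes of Faridi and Holleben \cite{FH} and extend an argument from \cite{ZW}. This gives a short proof of all three forms that does not rely on \cite{CSSS}, together with nonevasiveness. It also answers a question of Kim \cite{Kim2} on hypergraphs.

Section~\ref{background} collects background. Section~\ref{labelings} defines ternary labelings and states their consequences. The homological work is done in Section~\ref{families}. Section~\ref{minors} transfers it to lattices and proves the parity criterion. Section~\ref{applications} gives applications, followed by examples marking the limits of the results.

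\section{Background}\label{background}

All lattices, graphs and complexes are finite. We write $u\prec v$ for a {\bf cover relation}. The {\bf atoms} of an interval $[u,v]$ are its elements that cover $u$, and the join of the empty set of them is $u$. A lattice is {\bf atomic} if each of its elements is a join of atoms. We write $\Delta(u,v)$ for the order complex of the open interval $(u,v)$, and $\Delta(\overline M)$ for that of the {\bf proper part} $\overline M=M\setminus\{\zero,\one\}$ of a lattice $M$. The {\bf M\"obius function} satisfies $\mu(u,v)=\tilde\chi(\Delta(u,v))$ for $u<v$. The complex $\{\emptyset\}$ is the sphere $S^{-1}$.

A simplicial complex is {\bf nonevasive} if it is a single point or has a vertex whose link and deletion are both nonevasive. Cones are nonevasive, and nonevasive complexes are collapsible, hence contractible \cite{KSS}. We say that a complex is of {\bf type $SB$} if it is nonevasive or homotopy equivalent to a sphere. Such a complex is nonevasive exactly when $\tilde\chi$ is even.

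\begin{lem}\label{glue}
Suppose that the link and the deletion of a vertex of $K$ are of type $SB$, and that at least one of them is nonevasive. Then $K$ is of type $SB$.
\end{lem}

\begin{proof}
If both are nonevasive, so is $K$. If the link is contractible, then $K$ is homotopy equivalent to the deletion. If the deletion is contractible, then $K$ is homotopy equivalent to the suspension of the link.
\end{proof}

A family $\F$ of subsets of a finite set $V$ is {\bf convex} if $F\subseteq F'\subseteq F''$ and $F,F''\in\F$ imply $F'\in\F$. We write $F+s$ and $F-s$ for adding and removing one element. Let $C(\F)$ be the vector space over $\FF_2$ with basis $\F$, graded by cardinality. Let $\partial F$ be the sum of those sets $F-s$, $s\in F$, that lie in $\F$. Convexity gives $\partial^2=0$, and we call the homology $H(\F)$. We will often use two facts:
\begin{itemize}
\item $\dim H(\F)\equiv|\F|\pmod 2$.
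\item If some $s\in V$ satisfies $F\in\F\Leftrightarrow F+s\in\F$ for all $F\subseteq V-s$, then $H(\F)=0$.
\end{itemize}
For a simplicial complex $K$ on a nonempty ground set $V$, the second fact gives $H(2^V)=0$, and so
\begin{equation}\label{complement}
H_j(2^V\setminus K)\cong H_{j-1}(K)=\tilde H_{j-2}(K;\FF_2).
\end{equation}

For $X\subseteq S\subseteq V$, put
\[
\F[S,X]=\{F\in\F : F\cap S=X\},\qquad H(S,X)=H(\F[S,X]).
\]
Removing $X$ from each member of $\F[S,X]$ gives a convex family on $V\setminus S$, which we call a {\bf section} of $\F$. Its homology is $H(S,X)$ with degrees lowered by $|X|$. For $s\in S$ and $X\subseteq S-s$, the members of $\F[S-s,X]$ that avoid $s$ span a subcomplex. This gives the long exact sequence
\begin{equation}\label{les}
H_j(S,X)\to H_j(S-s,X)\to H_j(S,X+s)\xrightarrow{\ \partial_s\ }H_{j-1}(S,X).
\end{equation}

\begin{defn}
A convex family $\F$ is {\bf spherical} if $\dim H(S,X)\le1$ for all $X\subseteq S\subseteq V$.
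\end{defn}

For simplicial complexes this is the notion of \cite{FH} over the field $\FF_2$. Sections of spherical families are spherical. By \eqref{complement}, applied to each section, a simplicial complex $K$ is spherical if and only if $2^V\setminus K$ is.

The {\bf spanning family} $\Sp(u,v)$ consists of the sets of atoms of $[u,v]$ whose join is $v$. For a lattice $M$ we put $\Sp(M)=\Sp(\zero,\one)$. We need the following form of the Crosscut Theorem \cite[Theorem 10.8]{Bjorner}.

\begin{lem}\label{crosscut}
Let $M$ be a lattice with $\zero\ne\one$. Let $(g_s)_{s\in V}$ be elements of $M\setminus\{\zero\}$ among which every atom occurs, and let $\Sp$ be the family of sets $B\subseteq V$ with $\bigvee_{s\in B}g_s=\one$. Then
\[
H_j(\Sp)\cong\tilde H_{j-2}(\Delta(\overline M);\FF_2)
\qquad\text{and}\qquad
\mu(\zero,\one)=\sum_{B\in\Sp}(-1)^{|B|}.
\]
\end{lem}

\begin{proof}
The map $B\mapsto\bigvee_{s\in B}g_s$ sends the nonempty faces of $K=2^V\setminus\Sp$ to $\overline M$. The preimage of each principal order ideal has a largest element, so it is contractible. By Quillen's fiber lemma \cite[Theorem 10.5]{Bjorner}, a poset map with this property is a homotopy equivalence. Now use \eqref{complement} and $\sum_{B\subseteq V}(-1)^{|B|}=0$.
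\end{proof}

Finally, a graph is {\bf ternary} if it has no induced cycle of length divisible by three. The {\bf independence complex} $\Ind(G)$ consists of the independent sets of $G$. A set $X$ of vertices {\bf dominates} a set $Y$ if every vertex of $Y$ has a neighbor in $X$.

\section{A new class of edge labelings: ternary labelings}\label{labelings}

A {\bf set labeling} of a lattice $L$ assigns a finite set $\lambda(u,v)$ to each cover relation $u\prec v$. The {\bf label set} of a saturated chain is the union of the sets along it. For a set $B$ of elements covering $u$, we write $\lambda(u,B)=\bigcup_{b\in B}\lambda(u,b)$.

\begin{defn}
A set labeling is a {\bf union labeling} if the following hold for every $u\in L$.
\begin{enumerate}
\item[(T1)] If $v\ne w$ cover $u$, then every saturated chain from $u$ to $v\vee w$ has label set $\lambda(u,v)\cup\lambda(u,w)$.
\item[(T2)] If $x$ and the members of $B$ cover $u$, and $\lambda(u,x)\subseteq\lambda(u,B)$, then $x\le\bigvee B$.
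\end{enumerate}
\end{defn}

\begin{defn}
Let $u<v$, and let $A$ be the set of atoms of $[u,v]$. For $s\in\lambda(u,A)$ put $N(s)=\{a\in A: s\in\lambda(u,a)\}$. The {\bf label graph} $G(u,v)$ is the bipartite graph whose vertices are the atoms and the inclusion-minimal sets among the $N(s)$, with adjacency given by membership. A union labeling is a {\bf ternary labeling} if
\begin{enumerate}
\item[(T3)] every label graph $G(u,v)$ is ternary.
\end{enumerate}
\end{defn}

Choosing one $s$ for each minimal set identifies $G(u,v)$ with an induced subgraph of the incidence graph of the sets $\lambda(u,a)$, $u\prec a$. So (T3) holds whenever these incidence graphs are ternary.

\begin{rk}\label{singletons}
Suppose that all labels are singletons. Then (T2) is condition (i) of the index 2 formulation of an $SB$-labeling \cite[Definition 3.4]{HM}, and (T1) is conditions (ii) and (iii). The label graphs are perfect matchings. Thus $SB$-labelings are exactly the ternary labelings by singletons.
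\end{rk}

An index 2 formulation survives for labels that are intervals.

\begin{lem}\label{intervals}
A labeling by intervals of integers is ternary if it satisfies \textup{(T1)} and satisfies \textup{(T2)} for $|B|\le2$.
\end{lem}

\begin{proof}
The cases $|B|\le1$ say that the labels upward from $u$ are nonempty and pairwise incomparable. Suppose $\lambda(u,x)\subseteq\lambda(u,B)$ with $x\notin B$. Each $\lambda(u,b)$ that meets $\lambda(u,x)$ does so in an initial or a final segment. The longest segments of these two kinds cover $\lambda(u,x)$, so (T2) follows from the case $|B|\le2$.

For (T3), take a cycle of length at least six in the incidence graph, and let $s$ be the smallest integer on it. The two intervals next to $s$ lead on to integers $t<t'$. The one containing $s$ and $t'$ also contains $t$, which gives a chord.
\end{proof}

\begin{ex}\label{cycle}
For $m\ge3$, let $Z_m$ be the lattice of vertex sets that are unions of edges of an $m$-cycle. Then $\lambda(u,v)=v\setminus u$ is a union labeling. Each cover of $u$ is obtained by adding an edge to $u$, so each label graph is an induced subgraph of a $2m$-cycle. The labeling is therefore ternary when $3\nmid m$.

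A set of edges has join $\one$ exactly when no two edges outside it are adjacent. By Lemma~\ref{crosscut},
\[
(-1)^m\mu(\zero,\one)=\operatorname{tr}\begin{pmatrix}1&-1\\1&0\end{pmatrix}^{m}=2\cos(m\pi/3).
\]
In particular $|\mu(\zero,\one)|=2$ when $3\mid m$.
\end{ex}

Next we pass from pairs of atoms to arbitrary sets of atoms. The first assertion below is proved as in \cite[Lemmas 4.4 and 4.9]{HM}.

\begin{lem}\label{union}
Assume \textup{(T1)}. For $x\le y$, all saturated chains from $x$ to $y$ have the same label set $\Lambda(x,y)$. Moreover,
\[
\Lambda(u,x\vee y)=\Lambda(u,x)\cup\Lambda(u,y)\qquad\text{for all }x,y\ge u.
\]
\end{lem}

\begin{proof}
For the first assertion, induct on $|[x,y]|$. By induction, the label set of a chain depends only on its first step. Two chains with different first steps $x\prec a$ and $x\prec b$ may therefore be replaced by chains that pass through $a\vee b$ and agree above it. These have the same label set by (T1). It follows that $\Lambda(x,z)=\Lambda(x,y)\cup\Lambda(y,z)$ for $x\le y\le z$.

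For the second assertion, put $T=\Lambda(u,x)\cup\Lambda(u,y)$. Clearly $T\subseteq\Lambda(u,x\vee y)$, and we prove the reverse inclusion by induction on $|[u,\one]|$. We may assume $x,y>u$. Choose $u\prec a\le x$ and $u\prec b\le y$, and let $c=a\vee b$. Then $\Lambda(u,c)\subseteq T$ by (T1). Induction at $a$ gives
\[
\Lambda(a,x\vee c)=\Lambda(a,x)\cup\Lambda(a,c)\subseteq T,
\]
so $\Lambda(c,x\vee c)\subseteq T$. Likewise $\Lambda(c,y\vee c)\subseteq T$. Induction at $c$ now gives $\Lambda(c,x\vee y)\subseteq T$, and hence $\Lambda(u,x\vee y)\subseteq T$.
\end{proof}

\begin{lem}\label{span}
Let $\lambda$ be a union labeling, let $A$ be the set of atoms of $[u,v]$, and let $B\subseteq A$. Then $\bigvee B=\bigvee A$ if and only if $B$ dominates the side of $G(u,v)$ opposite to $A$.
\end{lem}

\begin{proof}
Domination means that $B$ meets every $N(s)$, that is, $\lambda(u,B)=\lambda(u,A)$. This implies $\bigvee B=\bigvee A$ by (T2). The converse holds because $\Lambda(u,\bigvee B)=\lambda(u,B)$ for every $B$, by Lemma~\ref{union}.
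\end{proof}

\begin{rk}\label{canonical}
By Lemma~\ref{span}, the minimal sets $N(s)$ are the complements of the maximal sets $B\subseteq A$ with $\bigvee B\ne\bigvee A$. So $G(u,v)$ does not depend on the union labeling, which serves as a means of computing it.

Every lattice has a union labeling, coming from the usual representation of a lattice by sets:
\[
\lambda(u,v)=\{m\in L: u\le m,\ v\not\le m\}.
\]
Indeed, a saturated chain from $x$ to $y$ has label set $\{m: x\le m,\ y\not\le m\}$, which gives (T1). If $x\not\le\bigvee B$, then $\bigvee B$ lies in $\lambda(u,x)$ but not in $\lambda(u,B)$, which gives (T2).
\end{rk}

Now we state the main theorem. Its proof uses two results from the next two sections.

\begin{thm}\label{main}
Let $L$ be a lattice with a union labeling, and let $u<v$ be such that $G(u,v)$ is ternary. In particular, $(u,v)$ may be any open interval of a lattice with a ternary labeling. Then $\Sp(u,v)$ is spherical, and the following hold.
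\begin{enumerate}
\item If $|\Sp(u,v)|$ is even, then $\Delta(u,v)$ is nonevasive.
\item If $|\Sp(u,v)|$ is odd, list the atoms of $[u,v]$ in any order $a_1,\dots,a_r$. Exactly one set $X$ of atoms has the property that, for each $i$, an odd number of members of $\Sp(u,v)$ agree with $X$ on $\{a_1,\dots,a_i\}$. Then $\Delta(u,v)$ is homotopy equivalent to $S^{|X|-2}$.
\end{enumerate}
\end{thm}

\begin{proof}
If $v$ is not a join of atoms of $[u,v]$, then $\Sp(u,v)$ is empty and hence spherical. Otherwise it is spherical by Lemma~\ref{span} and Corollary~\ref{bipartite}. So $\Delta(u,v)$ is of type $SB$ by Theorem~\ref{transfer}. By Lemma~\ref{crosscut}, it is nonevasive exactly when $|\Sp(u,v)|$ is even.

In the odd case, split the family according to $a_1$, then split the odd part according to $a_2$, and so on. Exactly one part is odd at each step, so $X$ exists and is unique. The even part has zero homology because the family is spherical. By \eqref{les}, the homology of the odd part stays in the same degree throughout. At the end this part is $\{X\}$, so the degree is $|X|$. Lemma~\ref{crosscut} gives the dimension of the sphere.
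\end{proof}

For an $SB$-labeling, $\Sp(u,v)$ is empty or consists of the set of all atoms. So Theorem~\ref{main} contains \cite[Theorem 3.7]{HM}, with nonevasiveness in place of contractibility. We close this section by showing that no other label graphs can be allowed, even if one asks only for the bound on the M\"obius function.

\begin{thm}\label{optimal}
Let $G$ be a bipartite graph, and let $\mathcal L$ be the class of lattices all of whose label graphs are isomorphic to induced subgraphs of $G$. The following are equivalent.
\begin{enumerate}
\item $G$ is ternary.
\item Every open interval of every member of $\mathcal L$ is of type $SB$.
\item The M\"obius function of every member of $\mathcal L$ takes only the values $0,\pm1$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{main} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear. If $G$ is not ternary, it has an induced $2m$-cycle with $3\mid m$. Then $Z_m\in\mathcal L$ violates (3), by Example~\ref{cycle}.
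\end{proof}

\section{Ternary graphs give spherical families}\label{families}

This section proves two theorems. Independence complexes of ternary graphs are spherical, and a spherical family of even size splits into two parts of even size. A counterexample to either would lead to a family of the following kind.

\begin{defn}
A convex family $\F$ on $V\neq\emptyset$ is {\bf critical} if $\dim H(S,X)\le1$ whenever $S\ne\emptyset$, with equality whenever $|S|=1$.
\end{defn}

Fix a critical family. For $S\ne\emptyset$, let $P(S)$ be the set of $X\subseteq S$ with $H(S,X)\ne0$. For such $X$, let $d(S,X)$ be the degree of $H(S,X)$. Put $d_0(s)=d(\{s\},\emptyset)$ and $d_1(s)=d(\{s\},\{s\})$. For $|S|\ge2$, $s\in S$ and $X\subseteq S-s$, the three spaces in \eqref{les} have dimension at most one. This gives two rules.
\begin{enumerate}
\item[(R1)] We have $X\in P(S-s)$ if and only if exactly one of $X$ and $X+s$ lies in $P(S)$. In that case the map in \eqref{les} between the two nonzero spaces is an isomorphism, and their degrees are equal.
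\item[(R2)] If both $X$ and $X+s$ lie in $P(S)$, then $\partial_s$ is an isomorphism and $d(S,X+s)=d(S,X)+1$.
\end{enumerate}
By (R1), for $s\ne t$ the set $P(\{s,t\})$ is either $\{\emptyset,\{s,t\}\}$ or $\{\{s\},\{t\}\}$. In the first case we call $s$ and $t$ {\bf parallel}.

The next lemma extends an induction that Zhang and Wu used for independence complexes \cite[Claim 3.3]{ZW}; see also the appendix of \cite{Kim1}.

\begin{lem}\label{propagate}
Let $U,W\subseteq V$ be disjoint and not both empty. Suppose that two distinct elements of $U\cup W$ are parallel exactly when both lie in $U$ or both lie in $W$. Then one of the following holds.
\begin{enumerate}
\item $P(U\cup W)=\{U,W\}$. Moreover, for $X\in\{U,W\}$ and $s\in U\cup W$, the degree $d(U\cup W,X)$ is $d_1(s)$ if $s\in X$ and $d_0(s)$ otherwise.
\item There is a subset $T$ of $U$ or of $W$, with $|T|\ge3$, such that $P(T)$ consists of the nonempty proper subsets of $T$. Moreover, $d_1(s)-d_0(s)=|T|-2$ for $s\in T$.
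\end{enumerate}
\end{lem}

\begin{proof}
Call a nonempty set $S\subseteq U\cup W$ good if $P(S)=\{S\cap U,S\cap W\}$. Sets of size one or two are good. If $S$ is good and $|S|\ge2$, then the two members of $P(S)$ differ in more than one element. So (R1) shows that each $S-t$ is good, with the same degrees. Removing all elements but $s$, we find for good $S$, $X\in P(S)$ and $s\in S$ that
\begin{equation}\label{degrees}
d(S,X)=d_1(s)\ \text{ if }s\in X,\qquad d(S,X)=d_0(s)\ \text{ if }s\notin X.
\end{equation}
Hence (1) holds if $U\cup W$ is good.

Otherwise let $T$ be a minimal nonempty subset that is not good, so $|T|\ge3$. Let $E$ be the symmetric difference of $P(T)$ and $\{T\cap U,T\cap W\}$. Since each $T-t$ is good, (R1) shows that $X\in E\Leftrightarrow X+t\in E$ for all $t\in T$ and $X\subseteq T-t$. As $E$ is nonempty, it contains every subset of $T$. Thus $P(T)$ is the cube $2^T$ with the two antipodal vertices $T\cap U$ and $T\cap W$ removed. This is a connected subgraph of the cube because $|T|\ge3$. By (R2), the number $d(T,X)-|X|$ is constant on $P(T)$.

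By (R1), the neighbor of $T\cap U$ in direction $t$ has degree $d(T-t,(T-t)\cap U)$. This is the same for any two directions $t,t'$, as one sees by applying \eqref{degrees} with $s\in T\setminus\{t,t'\}$. So all neighbors of $T\cap U$ have the same cardinality, which forces $T\cap U$ to be $\emptyset$ or $T$. Finally, (R1) and \eqref{degrees} show that the singletons in $P(T)$ have degree $d_0(s)$, and that their complements have degree $d_1(s)$, for any $s\in T$. The difference is $|T|-2$.
\end{proof}

The following theorem is known \cite{CSSS,ZW,Kim1}, and Case 1 of the proof is the argument of Zhang and Wu. The new point is Case 2, where \cite{Kim1} appeals to the main theorem of \cite{CSSS}.

\begin{thm}\label{KM}
If $G$ is ternary, then $\Ind(G)$ is spherical.
\end{thm}

\begin{proof}
Induct on the size of the vertex set $V$, and put $\F=\Ind(G)$ and $H=H(\F)$. A section with $S\ne\emptyset$ is empty or is the independence complex of a proper induced subgraph. So it suffices to rule out $\dim H\ge2$.

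Suppose $\dim H\ge2$. Then $G$ has an edge, since otherwise $\F=2^V$. By \eqref{les}, $\F$ is critical, $\dim H=2$, and for each $s\in V$ the sequence
\[
0\to H(\{s\},\emptyset)\to H\to H(\{s\},\{s\})\to0
\]
is exact. Let $\ell_s\subset H$ be the image of $H(\{s\},\emptyset)$. It is a homogeneous line of degree $d_0(s)$, and $H/\ell_s$ has degree $d_1(s)$.

We claim that distinct $s$ and $t$ are parallel if and only if $\ell_s=\ell_t$. If they are parallel, then by (R1) both lines are the image of $H(\{s,t\},\emptyset)$. If not, then the composite $H(\{s\},\emptyset)\to H\to H(\{t\},\{t\})$ equals the composite
\[
H(\{s\},\emptyset)\to H(\{s,t\},\{t\})\to H(\{t\},\{t\}).
\]
The latter two maps are isomorphisms by (R1), so $\ell_s\ne\ell_t$. This proves the claim.

Parallel vertices are not adjacent, since $H(\{s,t\},\{s,t\})\ne0$ for them. Hence the vertices with a given line form an independent set. As $G$ has an edge, at least two lines occur.

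\smallskip
\emph{Case 1: $H$ is nonzero in two degrees $p<q$.} The only homogeneous lines are $H_p$ and $H_q$. Let $U=\{s:\ell_s=H_q\}$. Both $U$ and $V\setminus U$ are nonempty and independent. Apply Lemma~\ref{propagate} to $U$ and $\emptyset$. Alternative (2) is impossible, since $d_1(s)-d_0(s)=p-q<0$ on $U$. Hence $H(U,\emptyset)\ne0$. But $\F[U,\emptyset]=2^{V\setminus U}$ has zero homology, a contradiction.

\smallskip
\emph{Case 2: $H$ lies in one degree $p$.} The plane $H$ over $\FF_2$ has three lines. They partition $V$ into independent sets $V_1,V_2,V_3$, at most one of which is empty. Let $\{i,j,k\}=\{1,2,3\}$, and apply Lemma~\ref{propagate} to $V_i$ and $V_j$. Alternative (2) is impossible, since $d_0(s)=d_1(s)=p$ for all $s$. So $P(V_i\cup V_j)=\{V_i,V_j\}$, and both degrees are $p$.

We can also compute $P(V_i\cup V_j)$ directly. The family $\F[V_i\cup V_j,X]$ is empty unless $X$ is independent. In that case it consists of the sets $X\cup Y$, where $Y$ is any set of vertices in $V_k$ having no neighbor in $X$. Its homology is nonzero exactly when $X$ dominates $V_k$, and then the degree is $|X|$. Therefore
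\[
|V_1|=|V_2|=|V_3|=p\ge1,
\]
and $V_i$ dominates $V_k$ while no proper subset of $V_i$ does.

So each $s\in V_i$ is the only neighbor in $V_i$ of some vertex of $V_k$. These $p$ vertices are distinct, and so they exhaust $V_k$. Thus the edges between any two of $V_1,V_2,V_3$ form a perfect matching. Every component of $G$ is then a cycle that visits $V_1,V_2,V_3$ in cyclic order. Its length is divisible by three, a contradiction.
\end{proof}

For a bipartite graph $G$ with sides $A$ and $T$, let $\D(G)$ be the family of subsets of $A$ that dominate $T$. The comparison with $\Ind(G)$ in the next proof is well known; see \cite[Section 3]{Barmak}.

\begin{cor}\label{bipartite}
If $G$ is bipartite and ternary, then $\D(G)$ is spherical.
\end{cor}

\begin{proof}
The independent sets $F$ with $F\cap A\notin\D(G)$ span a subcomplex of $C(\Ind(G))$, with quotient $C(\D(G))$. Filter this subcomplex by $|F\cap A|$. For fixed $B=F\cap A$, the set $F\cap T$ ranges over all subsets of the nonempty set of vertices in $T$ with no neighbor in $B$. So the subcomplex has zero homology, and $H(\D(G))\cong H(\Ind(G))$. This has dimension at most one by Theorem~\ref{KM}.

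The section of $\D(G)$ at $(S,X)$ is $\D(G')$, where $G'$ is obtained by deleting $S$ and the neighbors of $X$. Since $G'$ is ternary, the same bound applies to it.
\end{proof}

We turn to the second theorem, which concerns all spherical families. The first step of its proof, on parallel elements, is as in \cite[Section 3]{Kim1}.

\begin{thm}\label{even}
Let $\F$ be a spherical family on $V$, where $|V|\ge2$. If $|\F|$ is even, then some $s\in V$ lies in an even number of members of $\F$.
\end{thm}

\begin{proof}
We have $H(\F)=0$. Suppose that no such $s$ exists. Then $\F[\{s\},\{s\}]$ and $\F[\{s\},\emptyset]$ have odd size for every $s$. So $\F$ is critical, and \eqref{les} gives $d_1(s)=d_0(s)+1$.

If $s$ and $t$ were not parallel, (R1) would give $d_1(s)=d_0(t)$ and $d_1(t)=d_0(s)$, which is now impossible. So we may apply Lemma~\ref{propagate} to $V$ and $\emptyset$. Alternative (1) says that $\F=P(V)=\{\emptyset,V\}$, which is not convex. Hence (2) holds, and $|T|=3$.

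Filter $C(\F)$ by $k=|F\cap T|$. The first page of the spectral sequence has $E^1_k=\bigoplus_{|X|=k}H(T,X)$, and its differential is the sum of the maps $\partial_s$. Only $E^1_1$ and $E^1_2$ are nonzero, and each has dimension three. By (R2), the differential $E^1_2\to E^1_1$ is given by the incidence matrix of a triangle. This matrix is singular over $\FF_2$. All later differentials change $k$ by at least two, so they vanish. Therefore $H(\F)\ne0$, a contradiction.
\end{proof}

\begin{cor}\label{complexes}
Every spherical simplicial complex is of type $SB$.
\end{cor}

\begin{proof}
Let $K$ be such a complex. Passing to a section, we may take the ground set to be the vertex set, and we induct on its size. With at most one vertex, $K$ is $S^{-1}$ or a point. Otherwise the link and deletion of each vertex are sections, so they are of type $SB$. Their sizes add up to $|K|$. If $|K|$ is odd, one of them has even size. If $|K|$ is even, Theorem~\ref{even} provides a vertex whose link has even size. In both cases Lemma~\ref{glue} applies.
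\end{proof}

\section{A parity condition is equivalent to having only spheres and balls as minors}\label{minors}

For a set $A$ of atoms of a lattice $M$, let $M\langle A\rangle$ be the set of joins of subsets of $A$. It is an atomic lattice whose joins agree with those of $M$.

\begin{defn}
A {\bf minor} of $L$ is a lattice with at least two elements that is obtained from $L$ by a finite sequence of steps of two kinds: passing to a closed interval, and passing from $M$ to some $M\langle A\rangle$.
\end{defn}

\begin{thm}\label{parity}
For a lattice $L$, the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item For every minor $M$, the complex $\Delta(\overline M)$ is homotopy equivalent to a sphere or a ball.
\item For every minor $M$, the total reduced homology of $\Delta(\overline M)$ over $\FF_2$ has dimension at most one.
\item For all $u<v$ in $L$, the family $\Sp(u,v)$ is spherical.
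\item Every atomic minor $M$ with $\mu_M(\zero,\one)$ even has an atom $a$ with $\mu_M(a,\one)$ even.
\item For every minor $M$, the complex $\Delta(\overline M)$ is nonevasive or homotopy equivalent to a sphere.
\end{enumerate}
\end{thm}

The atomic minors of a crosscut-simplicial lattice are Boolean, so such a lattice satisfies (d) vacuously. A lattice with a ternary labeling satisfies (c) by Theorem~\ref{main}. We prove Theorem~\ref{parity} after some preparation.

\begin{lem}\label{inherit}
Let $N=M\langle A\rangle$, and let $x<y$ in $N$. The spanning family of the interval $[x,y]$ of $N$ is isomorphic to a section of the spanning family of the interval $[\zero,y]$ of $M$.
\end{lem}

\begin{proof}
Let $V$ be the set of atoms of $M$ below $y$, and let $X=\{a\in A:a\le x\}$. Every cover of $x$ in $N$ has the form $x\vee a$ with $a\in A$. Choose $R\subseteq A$ so that $a\mapsto x\vee a$ is a bijection from $R$ to the atoms of $[x,y]$ in $N$. A set $B\subseteq R$ gives atoms with join $y$ exactly when $\bigvee(X\cup B)=y$. This describes the section at $(V\setminus R,X)$.
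\end{proof}

\begin{lem}\label{atom}
If $M$ is atomic, $\Sp(M)$ is spherical and $\mu(\zero,\one)$ is even, then $\mu(a,\one)$ is even for some atom $a$.
\end{lem}

\begin{proof}
Since $\mu(\zero,\one)$ is even, $M$ has at least two atoms, and $|\Sp(M)|$ is even by Lemma~\ref{crosscut}. By Theorem~\ref{even}, some atom $a$ lies in an even number of members of $\Sp(M)$. Apply Lemma~\ref{crosscut} to $[a,\one]$ and the elements $a\vee b$, where $b$ ranges over the other atoms.
\end{proof}

The reduction in the first paragraph of the next proof is a special case of Kozlov's results on monotone maps \cite{Kozlov}.

\begin{lem}\label{induction}
Let $\C$ be a class of lattices with at least two elements, and suppose that the following hold for each $M\in\C$.
\begin{enumerate}
\item If $A$ is a set of atoms with join $\one$, then $M\langle A\rangle\in\C$.
\item If $M$ is atomic and $a\ne\one$ is an atom, then $[a,\one]\in\C$.
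\item If $M$ is atomic and $\mu(\zero,\one)$ is even, then $\mu(a,\one)$ is even for some atom $a$.
\end{enumerate}
Then $\Delta(\overline M)$ is of type $SB$ for every $M\in\C$.
\end{lem}

\begin{proof}
Induct on $|M|$. Let $A$ be a nonempty set of atoms with $M\langle A\rangle\ne M$. Let $Q_A$ be the set of elements of $\overline M$ that are greater than or equal to some member of $A$. We first show that $\Delta(Q_A)$ is of type $SB$. Delete the elements of $Q_A\setminus M\langle A\rangle$ one at a time, always choosing a minimal one. When $z$ is deleted, the remaining elements below it have the maximum $\bigvee\{a\in A:a\le z\}$. So the link of $z$ is a cone. What remains at the end is $M\langle A\rangle\setminus\{\zero,\one\}$. Its order complex is a cone if $\bigvee A\ne\one$, and is of type $SB$ by (1) and induction otherwise. Restoring the deleted vertices in reverse order, we conclude by Lemma~\ref{glue}.

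If $M$ is not atomic, take $A$ to be the set of all atoms. Then $Q_A=\overline M$, and we are done. If $M$ is atomic with one atom, then $\Delta(\overline M)=S^{-1}$.

Suppose finally that $M$ is atomic with at least two atoms, and let $a$ be one of them. The link of $a$ is $\Delta(a,\one)$, which is of type $SB$ by (2) and induction. The deletion of $a$ is $\Delta(Q_A)$, where $A$ is the set of the other atoms, so it is also of type $SB$. The reduced Euler characteristics of these two complexes differ by $\mu(\zero,\one)$. If this number is odd, one of the two is nonevasive. If it is even, choose $a$ as in (3), so that the link is nonevasive. In both cases Lemma~\ref{glue} applies.
\end{proof}

\begin{thm}\label{transfer}
If $u<v$ and $\Sp(u,v)$ is spherical, then $\Delta(u,v)$ is of type $SB$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{induction} to the class of lattices $M$ with at least two elements and with $\Sp(M)$ spherical. Conditions (1) and (2) follow from Lemma~\ref{inherit} with $y=\one$. Condition (3) is Lemma~\ref{atom}.
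\end{proof}

\begin{proof}[Proof of Theorem~\ref{parity}]
The implications (e)$\Rightarrow$(a)$\Rightarrow$(b) are clear. Property (c) passes to minors by Lemma~\ref{inherit}, so Lemma~\ref{atom} gives (c)$\Rightarrow$(d). Lemma~\ref{induction}, applied to the class of minors of $L$, gives (d)$\Rightarrow$(e).

It remains to prove (b)$\Rightarrow$(c). A section of $\Sp(u,v)$ has the form
\[
\mathcal G=\Bigl\{B\subseteq W: x\vee\bigvee B=v\Bigr\},
\]
where $X$ and $W$ are disjoint sets of atoms of $M=[u,v]$ and $x=\bigvee X$. If $W=\emptyset$ or $x\vee\bigvee W\ne v$, then $|\mathcal G|\le1$. If some $a\in W$ satisfies $a\le x$, then adding or removing $a$ preserves membership in $\mathcal G$, so $H(\mathcal G)=0$. In the remaining case, the interval $[x,v]$ of $M\langle X\cup W\rangle$ is a minor of $L$. The elements $x\vee a$ with $a\in W$ differ from $x$ and include all atoms of this minor. So $\dim H(\mathcal G)\le1$ by Lemma~\ref{crosscut} and (b).
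\end{proof}

\section{Applications}\label{applications}

We begin with the lattices of \cite{Mc}. The first assertion below is a converse to the theorem of Hersh and M\'esz\'aros. It characterizes, by a labeling, the lattices in which atoms are independent as in their proof.

\begin{thm}\label{converse}
A lattice is crosscut-simplicial if and only if it has a set labeling satisfying \textup{(T1)} in which each $\lambda(u,v)$ has an element that lies in no other $\lambda(u,w)$. Such a labeling is ternary. Join-semidistributive lattices and congruence-normal lattices also have ternary labelings.
\end{thm}

\begin{proof}
For a labeling as described, $\lambda(u,x)\subseteq\lambda(u,B)$ forces $x\in B$. So (T2) holds, and each label graph is a perfect matching. By Lemma~\ref{span}, no atom of an interval is below the join of the others. Conversely, give a crosscut-simplicial lattice the labeling of Remark~\ref{canonical}. For $u\prec v$, the join of the other covers of $u$ lies in $\lambda(u,v)$ and in no other $\lambda(u,w)$.

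For the last assertion, consider the crosscut complex $\Gamma=2^A\setminus\Sp(u,v)$ of an interval with atom set $A$ and $\bigvee A=v$. By Remark~\ref{canonical}, it suffices to show that every facet of $\Gamma$ omits exactly one atom, since the label graph is then a forest. For join-semidistributive lattices this is \cite[Proposition 3.3]{Mc}.

Congruence-normal lattices are those built from a point by doubling convex sets. By \cite[Proposition 6.2]{Mc}, a crosscut complex of a doubled lattice is a simplex or arises from a crosscut complex $\Gamma'$ of the original lattice, on a set $A'$, in one of three ways. It is $\Gamma'$ itself, a cone over an induced subcomplex of $\Gamma'$, or the union of $2^{A'}$ with a cone over $\Gamma'$. Each operation preserves the property of having at most one minimal nonface. This property gives the required facets.
\end{proof}

McConville asked whether single labels suffice once the definition is relaxed \cite[Section 2]{Mc}. His relaxed labelings still have distinct labels upward from each $u$. They also still require that, for each set $B$ of covers of $u$, every saturated chain from $u$ to $\bigvee B$ use the label of each member of $B$. The answer is negative.

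\begin{ex}
Let $a$ be an atom of the Boolean lattice $B_4$, and adjoin two elements $p$ and $q$. Place $q$ above $a$ and below every element of $B_4$ that exceeds $a$. Place $p$ between $a$ and $\one$, incomparable to all other elements except $\zero$. The result is a lattice. Joins of old elements are unchanged, $p\vee q=\one$, and $q\vee x=a\vee x$ and $p\vee x=\one$ for old $x\not\le a$.

The covers of $a$ are $p$ and $q$, the covers of $q$ are the old covers of $a$, and $p\prec\one$. All other covers are as in $B_4$. Hence the lattice is crosscut-simplicial. But $\one$ is the join of four atoms, and the chain $\zero\prec a\prec p\prec\one$ has room for only three labels.
\end{ex}

Next consider Greene's lattices \cite{Greene}, which consist of all unions of a given family of intervals of $\{1,\dots,n\}$. Here $\lambda(u,v)=v\setminus u$ is a union labeling. The labels upward from $u$ are intervals of the ordered set $\{1,\dots,n\}\setminus u$. So the labeling is ternary, by the argument for (T3) in Lemma~\ref{intervals}.

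Our next example is the dominance order of affine type $A$. Let $n\ge3$, and let $\alpha_i$ and $h_i$, for $i\in\ZZ/n$, be the simple roots and coroots of $\widehat{\mathfrak{sl}}_n$. The $\alpha_i$ are linearly independent, and $\alpha_j(h_i)$ is $2$ for $j=i$, is $-1$ for $j=i\pm1$, and is $0$ otherwise. Put $\delta=\sum_i\alpha_i$. A weight $\omega$ is dominant if every $\omega(h_i)$ is a nonnegative integer. We write $\omega'\le\omega$ if $\omega-\omega'$ is a nonnegative integer combination of simple roots. Stembridge \cite{Stembridge} studied this order in finite type, and Roy \cite{Roy} described its cover relations in affine type. We know of no earlier determination of its topology in affine type.

\begin{thm}\label{affine}
Let $\omega'<\omega$ be dominant weights of $\widehat{\mathfrak{sl}}_n$. The interval $(\omega',\omega)$ of dominant weights is nonevasive or homotopy equivalent to a sphere, unless
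\[
3\mid n,\qquad \omega(h_i)=1\ \text{ for all }i,\qquad \omega'=\omega-\delta.
\]
In the exceptional case $|\mu(\omega',\omega)|=2$.
\end{thm}

\begin{proof}
Write $\omega-\omega'=\sum e_i\alpha_i$, and put $w_i(c)=\omega(h_i)-2c_i+c_{i-1}+c_{i+1}$. The dual of $[\omega',\omega]$ is the set $D$ of integer vectors $c$ with $0\le c\le e$ and all $w_i(c)\ge0$, ordered componentwise. This set is closed under componentwise maximum, so it is a lattice with that join. Label $c\prec c'$ by the support of $c'-c$. The label set of any saturated chain is then the support of the difference of its ends, and (T1) follows.

Call a nonempty set $I\subseteq\ZZ/n$ legal at $c$ if each $i\in I$ has at most $w_i(c)$ neighbors outside $I$. Equivalently, $w_i(c+1_I)\ge0$ for all $i$, where $1_I$ is the indicator vector. Let $c<c'$ in $D$, and let $I$ be the set on which $c'-c$ is largest. If $i\in I$ has $r$ neighbors outside $I$, then $0\le w_i(c')\le w_i(c)-r$. So $I$ is legal at $c$, and $c+1_I\le c'$. Hence the covers of $c$ are the vectors $c+1_I\le e$ with $I$ a minimal legal set. This gives (T2).

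We may assume that $e$ is a join of atoms, since otherwise $\Sp(0,e)$ is empty and Theorem~\ref{transfer} applies. If $\ZZ/n$ is a minimal legal set at $0$, it is the only one, and $G(0,e)$ is a single edge. Otherwise the minimal legal sets are arcs of two kinds:
\begin{itemize}
\item singletons $\{i\}$ with $\omega(h_i)\ge2$;
\item arcs with $\omega(h_i)=1$ at the two ends and $\omega(h_i)=0$ in the interior.
\end{itemize}
Two such arcs meet only at their ends, and each point lies in at most two of them. So a cycle in $G(0,e)$ must use consecutive arcs running all the way around $\ZZ/n$, together with the sets $N(i)$ for their ends $i$. If one of these arcs had an interior point $j$, then $N(j)$ would be strictly contained in $N(i)$ for its ends $i$. This contradicts the minimality of $N(i)$.

Therefore $G(0,e)$ is a forest unless all $\omega(h_i)=1$ and $e=(1,\dots,1)$. In that case $G(0,e)$ is a $2n$-cycle and $\Sp(0,e)\cong\Sp(Z_n)$. Theorem~\ref{main} and Example~\ref{cycle} complete the proof.
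\end{proof}

\begin{cor}
The dominance order on the partitions of an integer has a ternary labeling by intervals of integers.
\end{cor}

\begin{proof}
Let $n\ge3$ be at least the given integer, and pad partitions with zeros to length $n$. Let $\nu$ be the largest partition. Take $\omega(h_0)=0$ and $\omega(h_i)=\nu_i-\nu_{i+1}$ for $0<i<n$. Send each partition to the vector $c$, where $c_0=0$ and $c_i$ is the amount by which its $i$th partial sum falls short of that of $\nu$. This identifies the dual of the dominance order with a lattice $D$ as above, with $e_0=0$. All labels are then intervals in $\{1,\dots,n-1\}$, so Lemma~\ref{intervals} applies. The dominance order is self-dual by conjugation.
\end{proof}

Section~\ref{families} also has a consequence for hypergraphs. The independence complex of a hypergraph with nonempty edges consists of the vertex sets that contain no edge. Kim \cite{Kim2} proved that its total Betti number is at most one if no Berge cycle has length divisible by three. She asked whether the complex must then be contractible or a homotopy sphere \cite[Question 5.5]{Kim2}. A Berge cycle of length $k$ is a cycle of length $2k$ in the incidence graph. So the next result answers her question under a weaker hypothesis.

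\begin{cor}
The independence complex of a ternary graph is nonevasive or homotopy equivalent to a sphere. The same holds for a hypergraph whose incidence graph is ternary.
\end{cor}

\begin{proof}
For graphs, combine Theorem~\ref{KM} with Corollary~\ref{complexes}. For a hypergraph, the vertex sets that meet every edge form a spherical family by Corollary~\ref{bipartite}. Their complements are the independent sets. Taking complements permutes the sections and transposes their boundary maps. So the independence complex is spherical, and Corollary~\ref{complexes} applies.
\end{proof}

We end with examples showing where the results stop.

\begin{ex}\label{pentagon}
The face lattice of a pentagon satisfies Theorem~\ref{parity}(c). Its proper intervals are Boolean, and its crosscut complex is the independence complex of a $5$-cycle. It has no ternary labeling, because the atoms $1,3,5$ and the sets $\{1,2,3\}$, $\{3,4,5\}$, $\{5,1,2\}$ induce a $6$-cycle in $G(\zero,\one)$. So Theorem~\ref{parity} covers strictly more lattices than ternary labelings do.
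\end{ex}

\begin{ex}
Condition (d) of Theorem~\ref{parity} cannot be replaced by the bound $|\mu|\le1$ on all minors. For odd $k\ge3$, let $J_k$ be the Boolean lattice $B_k$ with one extra element $z$, comparable only to $\zero$ and $\one$. Its proper part is homotopy equivalent to $S^{k-2}\vee S^0$, so $\mu(\zero,\one)=0$.

The proper intervals of $J_k$ are Boolean, as is $J_k\langle A\rangle$ when $z\notin A$. Suppose that $A$ contains $z$ and some, but not all, of the other atoms. Then the proper intervals of $J_k\langle A\rangle$ are crosscut-simplicial. Its top label graph is a forest, with minimal sets $\{z\}$ and $A-z$. Hence every minor other than $J_k$ itself is a homotopy sphere or ball. The $J_k$ are thus infinitely many minor-minimal lattices that violate (a) although all their minors have $|\mu|\le1$.
\end{ex}

\begin{ex}
In condition (b), the field $\FF_2$ cannot be replaced by a field of any other characteristic. Let $L$ be the face lattice of the six-vertex triangulation $K$ of $\mathbb{RP}^2$. The link of each vertex is a pentagon. The induced subcomplexes on five vertices are M\"obius bands. Those on four vertices consist of two adjacent triangles and one further edge, and smaller ones are simplices or triangle boundaries. So every section of $K$ other than $K$ itself is spherical.

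By Lemma~\ref{inherit} and Example~\ref{pentagon}, the proper intervals of $L$ and the lattices $L\langle A\rangle\ne L$ satisfy (c). Hence every minor other than $L$ is a homotopy sphere or ball. The proper part of $L$ is $\mathbb{RP}^2$. It is acyclic in every characteristic other than two, but it is neither contractible nor a homotopy sphere.
\end{ex}

\begin{rk}
Theorem~\ref{parity} does not describe all lattices whose intervals are spheres or balls. In the face lattice of a hexagon every open interval is a sphere, yet three alternate vertices generate a minor with $\mu(\zero,\one)=2$. No computable condition can describe all such lattices. Indeed, the face lattice of a PL homology $5$-sphere qualifies exactly when the manifold is simply connected, and this is undecidable by a theorem of Novikov \cite[Section 10]{VKF}.
\end{rk}

\begin{thebibliography}{99}

\bibitem{Barmak} J. A. Barmak, Star clusters in independence complexes of graphs, Adv. Math. 241 (2013), 33--57.

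\bibitem{Bjorner} A. Bj\"orner, Topological methods, in: Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem{BW} A. Bj\"orner and M. Wachs, Shellable nonpure complexes and posets II, Trans. Amer. Math. Soc. 349 (1997), 3945--3975.

\bibitem{CSSS} M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl, Proof of the Kalai--Meshulam conjecture, Israel J. Math. 238 (2020), 639--661.

\bibitem{FH} S. Faridi and T. Holleben, Spherical complexes, arXiv:2311.07727.

\bibitem{Greene} C. Greene, A class of lattices with M\"obius function $\pm1,0$, European J. Combin. 9 (1988), 225--240.

\bibitem{HM} P. Hersh and K. M\'esz\'aros, $SB$-labelings and posets with each interval homotopy equivalent to a sphere or a ball, J. Combin. Theory Ser. A 152 (2017), 104--120. Numbering follows arXiv:1407.5311.

\bibitem{Kahn} J. Kahn, On lattices with M\"obius function $\pm1,0$, Discrete Comput. Geom. 2 (1987), 1--8.

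\bibitem{KSS} J. Kahn, M. Saks and D. Sturtevant, A topological approach to evasiveness, Combinatorica 4 (1984), 297--306.

\bibitem{Kim1} J. Kim, The homotopy type of the independence complex of graphs with no induced cycles of length divisible by $3$, European J. Combin. 104 (2022). Numbering follows arXiv:2101.07131.

\bibitem{Kim2} J. Kim, Topology of independence complexes and cycle structure of hypergraphs, Combinatorica 46 (2026). Numbering follows arXiv:2408.14321.

\bibitem{Kozlov} D. N. Kozlov, Collapsing along monotone poset maps, Int. J. Math. Math. Sci. (2006).

\bibitem{Lacina} S. Lacina, Poset topology of $s$-weak order via SB-labelings, arXiv:2009.02389.

\bibitem{Linusson} S. Linusson, A class of lattices whose intervals are spherical or contractible, European J. Combin. 20 (1999), 239--249.

\bibitem{Mc} T. McConville, Crosscut-simplicial lattices, Order 34 (2017), 465--477. Numbering follows arXiv:1409.6269.

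\bibitem{Muhle} H. M\"uhle, SB-labelings, distributivity, and Bruhat order on sortable elements, arXiv:1407.7507.

\bibitem{Roy} K. Roy, Lattice of dominant weights of affine Kac--Moody algebras, arXiv:2008.04173.

\bibitem{Stembridge} J. R. Stembridge, The partial order of dominant weights, Adv. Math. 136 (1998), 340--364.

\bibitem{VKF} I. A. Volodin, V. E. Kuznetsov and A. T. Fomenko, The problem of discriminating algorithmically the standard three-dimensional sphere, Russian Math. Surveys 29 (1974), no.~5, 71--172.

\bibitem{ZW} W. Zhang and H. Wu, The Betti number of the independence complex of ternary graphs, arXiv:2011.10939.

\end{thebibliography}

\end{document}
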